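# A short proof that the information bottleneck and the privacy funnel are NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruno and Vaccaro proved that the information bottleneck, the privacy funnel and their Lagrangian forms are NP-hard to compute and to approximate. We prove all of their hardness theorems with two short reductions that work directly on the input graph. The proofs also give more. All four quantities are hard to approximate within $|\mathcal X|^{-\alpha}$ for every $\alpha>0$, and the privacy funnel is hard to approximate within an additive constant.

## 1. Introduction

Let $(X,Y)$ take values in a finite set $\mathcal X\times\mathcal Y$, with joint law given as a table of rational numbers. An *encoder* is a finite-valued random variable $T$ generated from $X$ using independent randomness. Logarithms are to base 2, $h$ is the binary entropy function, and $D$ is relative entropy. The information bottleneck, the privacy funnel and their Lagrangians are the following optima over encoders:

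$$
\begin{aligned}
\mathrm{IB}(R)&=\sup\{I(Y;T): I(X;T)\le R\}, & L_\beta&=\sup\,[I(Y;T)-\beta I(X;T)],\\
\mathrm{PF}(r)&=\inf\{I(Y;T): I(X;T)\ge r\}, & \Lambda_\beta&=\inf\,[I(Y;T)-\beta I(X;T)].
\end{aligned}
$$

The rational rates $R$ and $r$ are part of the input, while $\beta$ is fixed. Each quantity has a *threshold problem*: given also a rational $\tau$, is there a feasible encoder whose objective is at least $\tau$ (for a supremum), or at most $\tau$ (for an infimum)?

### Previous results

Bruno and Vaccaro [1] proved that all four threshold problems are NP-hard. For rational $\beta\in(0,1)$, $\kappa_\beta=2\min\{\beta,1-\beta\}$ and every $\alpha>0$, they also ruled out polynomial-time approximation within the following additive errors, unless P = NP.

| $\mathrm{IB}$ | $L_\beta$ | $\mathrm{PF}$ | $\Lambda_\beta$ |
|---|---|---|---|
| $1/(96\lvert\mathcal X\rvert^{1+\alpha})$ | $\kappa_\beta/(36\lvert\mathcal X\rvert^{1+\alpha})$ | $1/(4\lvert\mathcal X\rvert^{2})$ | $\kappa_\beta/(8\lvert\mathcal X\rvert^{2})$ |

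They extended their hardness results to polynomial-time computable real $\beta$, and asked whether hardness persists for errors of order $|\mathcal X|^{-1}$, or even for constant errors. To my knowledge, theirs is the only previous proof.

### What is new

The main contribution is a short proof of the following theorem.

**Theorem 1.** *Fix $\alpha>0$ and a polynomial-time computable (for example, rational) $\beta\in(0,1)$. For each of $\mathrm{IB}$, $L_\beta$, $\mathrm{PF}$ and $\Lambda_\beta$, the threshold problem is NP-hard under many-one reductions. Unless P = NP, none of the four quantities can be approximated in polynomial time within additive error $|\mathcal X|^{-\alpha}$.*

The case $\alpha=1$ already contains all the hardness results of [1] and answers their question about $|\mathcal X|^{-1}$. Section 5 answers the question about constant errors for the privacy funnel.

The proof of Theorem 1 uses basic information identities, the inequalities of Jensen and Pinsker, and the NP-hardness of Clique and 4-Colourability [2].

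The proof in [1] attaches a clique gadget to every edge and builds a baseline encoder from the gadgets. It then perturbs this encoder, computes the new posteriors and rate, and controls them by a $\chi^2$ estimate. The privacy funnel needs a further extremal inequality for a penalized entropy, and the thresholds require approximating logarithms. Two observations remove all of these steps.

* **Bottleneck.** Two correlated signs multiply the Motzkin–Straus quadratic form of the graph by a square. If there is no large clique, this makes the *constant* encoder optimal for the Lagrangian.
* **Funnel.** A proper colouring, shifted by a random colour, gives an exactly optimal encoder. Conversely, any encoder can be rounded to a colouring by taking the most likely colour at each vertex.

Several ideas are retained from [1]: using the Motzkin–Straus inequality [3] with a channel that reveals a random vertex of a pair, using an output that confuses two conflicting inputs, changing $\beta$ by mixing channels, and padding. The Jensen step in Section 2 is the standard passage from a functional inequality to an entropy inequality, as in [4, 5]. Encoders that flag a rare event are also standard; see [6] and [1].

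We will use the following consequence of the chain rule. Call $W$ a *labelled mixture* of $W_1,W_2,\dots$ with weights $p_1,p_2,\dots$ if $W=(J,W_J)$, where $J$ has law $p$ and is independent of all the other variables. For any of those variables $S$,

$$I(W;S)=\sum_j p_j\,I(W_j;S).\tag{1}$$

## 2. The information bottleneck

Let $G$ be a graph with adjacency matrix $A$ on a set $V$ of $n$ vertices, and let $3\le k\le n$. Put

$$\psi(u,v)=A_{uv}-1+\frac1{k-1}\in(-1,1).$$

Let $X=(U_1,U_2,S_1,S_2)\in V^2\times\{\pm1\}^2$ have the law

$$P_X(u_1,u_2,s_1,s_2)=\frac{1+\psi(u_1,u_2)\,s_1s_2}{4n^2}.$$

Thus $U_1,U_2$ are independent uniform vertices, and $S_1,S_2$ are fair signs with correlation $\psi(U_1,U_2)$. Let $Y\in V\sqcup\{\pm1\}$ be the value of a uniformly random coordinate of $X$, without its index. Then $P_Y(v)=1/(2n)$ for each vertex $v$, and $P_Y(\pm1)=1/4$.

**Proposition 2.** *Let $R=1/(128n^4)$.*

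*(a) If $G$ has no $k$-clique, then every encoder satisfies $I(Y;T)\le \frac14I(X;T)$.*

*(b) If $G$ has a $k$-clique, then some encoder satisfies $I(X;T)=R$ and $I(Y;T)\ge \frac14R+R^2$.*

**Proof of (a).** Every probability distribution $\pi$ on $V$ satisfies

$$\sum_{u,v}\psi(u,v)\pi(u)\pi(v)\le0.\tag{2}$$

This is the Motzkin–Straus inequality, and we recall its proof. The form $\pi^{\mathsf T}A\pi$ is affine in the mass transferred between two non-adjacent vertices. So if both are in the support, one can be emptied into the other without decreasing the form. Repeat until the support is a clique. It then has at most $k-1$ vertices, so $\pi^{\mathsf T}A\pi=1-\sum_v\pi(v)^2\le1-\frac1{k-1}$, which is (2).

Now let $T$ be an encoder. For each value $t$ of positive probability, define

$$f_t(y)=\frac{P_{Y|T}(y|t)}{P_Y(y)},\qquad F_t(u_1,u_2,s_1,s_2)=f_t(u_1)f_t(u_2)f_t(s_1)f_t(s_2).$$

Given $(X,T)$, the variable $Y$ is still a uniformly random coordinate of $X$. This has two consequences. First,

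$$4I(Y;T)=4\,\mathbb E\log f_T(Y)=\mathbb E\log F_T(X).$$

Second, given $T=t$, the variable $Y$ is a vertex with probability $1/2$. So $\pi(v)=f_t(v)/n$ and $\rho(s)=f_t(s)/2$ are probability distributions on $V$ and $\{\pm1\}$. Expanding and using (2),

$$\sum_xP_X(x)F_t(x)=1+\Big(\sum_{u,v}\psi(u,v)\pi(u)\pi(v)\Big)\big(\rho(1)-\rho(-1)\big)^2\le1.$$

Jensen's inequality now gives

$$4I(Y;T)-I(X;T)=\mathbb E\log\frac{P_X(X)F_T(X)}{P_{X|T}(X|T)}\le\log\sum_tP_T(t)\sum_xP_X(x)F_t(x)\le0.\qquad\square$$

**Proof of (b).** Let $K$ be a $k$-clique. The average of $\psi$ over $K^2$ is $\delta=\frac1{k(k-1)}$. Hence the event $B=\{U_1,U_2\in K,\ S_1=S_2=1\}$ has probability

$$b=\frac{k^2}{4n^2}(1+\delta).$$

Put $p=\delta/4$. If $B$ occurs, let $T=1$ with probability $p$. In all other cases let $T=0$.

Given $T=1$, the variable $Y$ is equally likely to be the sign $+1$ or a uniform vertex of $K$. Therefore

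$$I(Y;T)\ge P_T(1)\,D(P_{Y|T=1}\|P_Y)=\frac{pb}{2}\log\frac{2n}{k}=\frac{pb}4\log\frac{1+\delta}{b}.$$

For $0<z<1$, the bounds $z\le-\ln(1-z)\le z/(1-z)$ give $z\log(e/z)-2z^2\le h(z)\le z\log(e/z)$. Therefore

$$I(X;T)=h(pb)-b\,h(p)\le pb\Big(\log\frac1b+2p\Big).$$

Subtracting, and using $\log(1+\delta)\ge\delta$ for $0\le\delta\le1$, we obtain

$$I(Y;T)-\tfrac14I(X;T)\ge\frac{pb}4(\delta-2p)=\frac{b\delta^2}{32}\ge\frac1{128n^2(k-1)^2}\ge R.$$

It remains to adjust the rate. We have $R\le I(Y;T)\le I(X;T)\le1$, so $\theta=R/I(X;T)$ lies in $[R,1]$. Let $T'$ be the labelled mixture of $T$ and a constant, with weights $\theta$ and $1-\theta$. By (1), $I(X;T')=R$ and $I(Y;T')\ge R/4+\theta R\ge R/4+R^2$. $\square$

## 3. The privacy funnel

Let $G$ be a graph with vertex set $V$, with $m\ge1$ edges and no isolated vertices. Let $\gamma$ be the least fraction of monochromatic edges over all colourings $\chi:V\to\mathbb Z_4$. Thus $\gamma=0$ if $G$ is 4-colourable, and $\gamma\ge1/m$ otherwise.

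Choose a uniform edge $E$, a uniform endpoint $U$ of $E$, and an independent uniform colour $C\in\mathbb Z_4$. Put

$$X=(U,C),\qquad Z=(E,C),$$

and let $Y$ be the labelled mixture of $U$ and $Z$ with equal weights.

**Proposition 3.**

*(a) Every encoder satisfies $I(Y;T)\ge\frac12I(X;T)-\frac12+\frac{\gamma^2}{16}$.*

*(b) If $\gamma=0$, then some encoder satisfies $I(X;T)=2$ and $I(Y;T)=\frac12$.*

**Proof.** By (1), $2I(Y;T)=I(U;T)+I(Z;T)$. The pair $(Z,U)$ determines $X$, and $H(U|Z)=1$, so

$$I(X;T)=I(Z,U;T)=I(Z;T)+1-H(U|Z,T).$$

Subtracting gives

$$2I(Y;T)-I(X;T)+1=I(U;T)+H(U|Z,T).\tag{3}$$

For (b), take a proper colouring $\chi$ and let $T=C-\chi(U)$. This is a uniformly distributed function of $X$, so $I(X;T)=2$. It is independent of $U$. Moreover, $(Z,T)$ determines $U$ as the unique endpoint of $E$ with colour $C-T$. The right side of (3) therefore vanishes, and $I(Y;T)=1/2$.

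For (a), by (3) it suffices to prove, for each value $t$ of positive probability, that

$$D(P_{U|T=t}\|P_U)+H(U|Z,T=t)\ge\gamma^2/8.\tag{4}$$

Put $w(u)=P_{U|T}(u|t)/P_U(u)$ and $\ell(u)=\max\{1-w(u),0\}$. The total variation distance between $P_{U|T=t}$ and $P_U$ is

$$d=\sum_uP_U(u)\ell(u)=\frac1{2m}\sum_u\deg(u)\,\ell(u).$$

By Pinsker's inequality, the first term of (4) is at least $2d^2$. This proves (4) if $d\ge\gamma/4$, so assume $d<\gamma/4$.

Let $\chi(u)$ be a most likely value of $C$ given $U=u$ and $T=t$, chosen arbitrarily if $w(u)=0$. Given $U$, the edge $E$ is independent of $(C,T)$. Hence, for every edge $uv$,

$$\Pr\big(U=u,\ E=uv,\ C=\chi(u)\ \big|\ T=t\big)\ge\frac{w(u)}{2m}\cdot\frac14 .$$

Concavity of $h$ gives $(x+y)\,h\big(\frac x{x+y}\big)\ge2\min\{x,y\}$. So if $uv$ is an edge with $\chi(u)=\chi(v)=c$, the value $Z=(uv,c)$ contributes at least

$$\frac{\min\{w(u),w(v)\}}{4m}\ge\frac{1-\ell(u)-\ell(v)}{4m}$$

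to $H(U|Z,T=t)$. There are at least $\gamma m$ such edges. Summing over them,

$$H(U|Z,T=t)\ge\frac{\gamma m-\sum_u\deg(u)\ell(u)}{4m}=\frac\gamma4-\frac d2\ge\frac\gamma8\ge\frac{\gamma^2}8 .\qquad\square$$

## 4. Proof of Theorem 1

Both joint laws are rational and can be written down in polynomial time. Propositions 2 and 3 give the following bounds. Each bound for a yes-instance is witnessed by an explicit encoder. The rate $r=2$ is always feasible in the funnel, since $H(X)\ge H(C)=2$.

| Quantity | Source problem | Yes-instance | No-instance | Gap $g$ |
|---|---|---|---|---|
| $\mathrm{IB}(R)$ | Clique | $\ge R/4+g$ | $\le R/4$ | $R^2$ |
| $L_{1/4}$ | Clique | $\ge g$ | $\le0$ | $R^2$ |
| $\mathrm{PF}(2)$ | 4-Colourability | $\le1/2$ | $\ge1/2+g$ | $1/(16m^2)$ |
| $\Lambda_{1/2}$ | 4-Colourability | $\le-1/2$ | $\ge-1/2+g$ | $1/(16m^2)$ |

Fix a rational $a$ with $0<2a\le\min\{\beta,1-\beta\}$.

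**Padding.** We can multiply $|\mathcal X|$ by any positive integer $M$ while keeping the bounds in the table, with the same $R$ and $g$.

* For the funnel, take $M$ disjoint copies of $G$. This does not change $\gamma$.
* For the bottleneck, replace $X$ by $(X,N)$, where $N$ is independent of $(X,Y)$ and uniform on $M$ points. An encoder $T$ of $(X,N)$ is also an encoder of $X$, and $I(X;T)\le I(X,N;T)$. So Proposition 2(a) persists. Proposition 2(b) persists because the encoder may ignore $N$.

Take $M=\lceil4/(ag)\rceil^{\lceil1/\alpha\rceil}$, which is polynomial in the size of $G$. From now on $X$ denotes the padded variable, so that

$$|\mathcal X|^{-\alpha}\le ag/4.\tag{5}$$

**Changing the multiplier.** For the two Lagrangians, let $\beta_0\in\{1/4,1/2\}$ be the multiplier in the table. Compute a rational $\beta'$ with $|\beta'-\beta|\le ag/(8|\mathcal X|)$, taking $\beta'=\beta$ if $\beta$ is rational. Then $a\le\beta'\le1-a$, so $c=\beta'-a\beta_0$ lies in $[0,1-a]$.

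Let $Y'$ be the labelled mixture of $Y$, $X$ and a constant, with weights $a$, $c$ and $1-a-c$. By (1), every encoder satisfies

$$I(Y';T)-\beta'I(X;T)=a\big[I(Y;T)-\beta_0I(X;T)\big].\tag{6}$$

Since $I(X;T)\le|\mathcal X|$, replacing $\beta'$ by $\beta$ changes the left side by at most $ag/8$. So the Lagrangian of $(X,Y')$ at $\beta$ has a gap of at least $3ag/4$.

**Conclusion.** In all four cases, the values on yes-instances and no-instances are separated by an explicit interval with rational endpoints and length at least $3ag/4$. Taking $\tau$ to be its midpoint gives a many-one reduction to the threshold problem. By (5), an approximation within $|\mathcal X|^{-\alpha}$ lies on the same side of $\tau$ as the true value, so it decides the source problem. $\square$

## 5. Two further consequences

These are not needed for Theorem 1.

**Corollary 4.** *Let $\beta$ be as in Theorem 1. There are constants $\varepsilon,\varepsilon_\beta>0$ such that it is NP-hard to approximate $\mathrm{PF}(2)$ within additive error $\varepsilon$, or $\Lambda_\beta$ within additive error $\varepsilon_\beta$.*

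**Proof.** We use a known consequence of the PCP theorem: for some constant $\gamma_0>0$, it is NP-hard to distinguish 4-colourable graphs from graphs in which every 4-colouring leaves at least a fraction $\gamma_0$ of the edges monochromatic. See Petrank [7] for three colours, and Guruswami and Sinop [8] for every fixed number of colours from three on.

Start from these graphs, with isolated vertices deleted. By Proposition 3, the last two rows of the table in Section 4 hold with the constant gap $g=\gamma_0^2/16$. Change the multiplier as before, and take $\varepsilon=g/3$ and $\varepsilon_\beta=ag/4$. $\square$

The *strong data processing constant* is $s^*(X;Y)=\sup I(Y;T)/I(X;T)$, the supremum being over encoders with $I(X;T)>0$; see [4, 6].

**Corollary 5.** *It is NP-hard to decide whether $s^*(X;Y)>1/4$. For each rational $\beta\in(0,1)$, it is NP-hard to decide whether $L_\beta>0$, and hence to approximate $L_\beta$ within any multiplicative factor.*

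**Proof.** Proposition 2 gives $s^*\le1/4$ on no-instances and $s^*\ge1/4+R$ on yes-instances. Together with (6) and the constant encoder, it shows that $(X,Y')$ has $L_\beta=0$ on no-instances and $L_\beta\ge aR^2$ on yes-instances. $\square$

We do not settle whether the information bottleneck is NP-hard to approximate within a constant additive error.
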